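\documentclass[fleqn,twoside]{article}
\usepackage{espcrc2}
\usepackage{amsmath}

\newcommand{\sbo}{\tilde b_1}
\newcommand{\sbt}{\tilde b_2}
\newcommand{\sto}{\tilde t_1}
\newcommand{\GeV}{\,{\rm GeV}}

\title{Light Bottom Squark Exclusion with Four-Lepton Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A bottom squark lighter than 20 GeV escapes notice in $Z$ and Higgs boson decays only
if a second bottom squark lies between 76 and 230 GeV. In the minimal supersymmetric
model with heavy gauginos and higgsinos, the second state is shown to decay to the first
and a real or virtual $Z$ more than 20\% of the time. The resulting four-lepton rate is
too large for the LHC data. Bottom squarks below 20 GeV are thereby excluded, whether
they are stable or decay through small couplings. The window that remained above the
6 GeV limit from $e^+e^-$ annihilation is closed for such spectra. Couplings are taken
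at tree level, the kinematic acceptance is bounded analytically, and a residual
efficiency of at least 0.6 is assumed; an efficiency of $1/3$ gives a limit of 16 GeV.
\vspace{1pc}
\end{abstract}
\maketitle

\section{INTRODUCTION}
The inclusive four-lepton cross section at the Large Hadron Collider (LHC) leaves room
for only about 16 fb from sources outside the standard model (SM)~\cite{atlas4l}. In this
paper I use that fact to exclude a light bottom squark $\sbo$. Such a particle was
proposed, together with a light gluino, to explain bottom-quark production at the
Tevatron~\cite{berger}. It was predicted to dominate the decay of the Higgs boson $h$ at
large $\tan\beta$~\cite{bergerh,review}. It evades $Z$ decay data if its left-handed
fraction is close to $1/6$~\cite{carena,dedes}.

The light gluino was later excluded by event shapes~\cite{ks}. The squark has proved
harder to remove. In Ref.~\cite{janot}, masses $m_1<6$ GeV are ruled out for any mixing
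angle, provided that the decays are hadronic. Masses from 7.5 to 30 GeV are considered,
with R-parity violation, in Ref.~\cite{ckr}. The closest earlier work is that of Batell,
Wagner, and Wang~\cite{bww}. They show that for $m_1\le15$ GeV the couplings to both $Z$
and $h$ must be small, and that the heavier state $\sbt$ must then have $m_2$ below about
300 GeV. They stress the value of searches for $\sbt$, but the window remains open in
their analysis.

Sections 2 and 3 repeat their argument with present data. The new step, in Secs.~4 and 5,
is a lower bound on the branching fraction for $\sbt\to\sbo Z^{(*)}$ throughout the
allowed region, and on the four-lepton rate that follows. The measurement of
Ref.~\cite{atlas4l} accepts any particles in addition to the leptons, so the $\sbo$ need
not be identified. The use of fiducial measurements in this way is advocated in
Ref.~\cite{contur}.

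I work in the minimal supersymmetric model, in the Higgs decoupling limit, with
$\tan\beta\ge5$, tree-level couplings, and no mixing between squark generations. The
heavier top squark is taken above 1 TeV. No assumption is made about the masses of $\sbt$
or of the lighter top squark $\sto$. These two states decay to lighter squarks by emission
of $W$, $Z$, or $h$. Their other decays are assumed to have a total width
\begin{equation}
\gamma_X\le 50\ {\rm keV}\,(m/100\GeV)^3 ,
\label{gx}
\end{equation}
where $m$ is the mass of the parent.

Equation~(\ref{gx}) holds if the remaining superpartners are heavier than 1.5 TeV and
R-parity-violating couplings are below $10^{-3}$. Gluino exchange then contributes about
$\alpha_s^2m^3/(36\pi m_{\tilde g}^2)$, or at most 40 keV at $m=100$ GeV, and each
R-parity-violating mode adds a few keV. A light gravitino with $\sqrt F>5$ TeV is also
allowed. The $\sbo$ may thus be stable, long-lived, or prompt, and it may decay to jets,
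leptons, or missing energy. Under these conditions, and with the efficiency assumption
stated in Sec.~5.2, I find
\begin{equation}
m_1>20\GeV .
\label{main}
\end{equation}
Each experimental input is used at the 95\% confidence level. All numbers are evaluated
from the formulas below, with Simpson's rule for one-dimensional integrals. No events are
simulated. I suppose from here on that $m_1\le20$ GeV.

\section{$Z$ DECAY}
Write $\sbo=\sin\theta_b\,\tilde b_L+\cos\theta_b\,\tilde b_R$ and $y=\sin^2\theta_b$. With
$v=246.2$ GeV and $s_W^2=0.2315$,
\begin{equation}
\Gamma(Z\to\sbo\sbo^*)=\frac{m_Z^3}{16\pi v^2}\,(y-y_0)^2\beta_1^3K .
\label{zw}
\end{equation}
Here $y_0=2s_W^2/3=0.1543$, $\beta_1^2=1-4m_1^2/m_Z^2$, and the prefactor is 248.8 MeV. The
QCD correction is~\cite{dh}
\[
K=1+\frac{4\alpha_s}{3}\Big[\frac{\pi}{2\beta_1}-\frac{1+\beta_1}{2}
\Big(\frac{\pi}{2}-\frac{3}{\pi}\Big)\Big].
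\]
The product $\beta_1^3K$ falls with $m_1$ and equals 0.856 at 20 GeV.

The limit of Ref.~\cite{bww} rests on a value of the peak cross section $\sigma^0_{\rm had}$
that has since been revised, so it must be derived again. Let a part $\delta_h$ of the
width~(\ref{zw}) be counted as hadronic and a part $\delta_i\ge0$ be lost. I use only $R_\ell$
and $\sigma^0_{\rm had}$, in which squark corrections to the $\rho$ parameter cancel. With
widths in MeV,
\begin{align*}
\delta R_\ell&=0.0119\,\delta_h ,\\
\delta\sigma^0_{\rm had}&=-0.00946\,(\delta_h+3.52\,\delta_i)\ {\rm nb}.
\end{align*}
The measured values are $20.7666\pm0.0247$ and $41.4802\pm0.0325$ nb, with correlation
0.196~\cite{jj}. The predictions of Ref.~\cite{dej}, shifted to the lattice value
$\alpha_s(m_Z)=0.1183\pm0.0007$~\cite{flag}, are $20.7525\pm0.008$ and $41.492\pm0.007$ nb.
The squark slows the running of $\alpha_s$; neglecting this effect weakens the limit.

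The two observables give $\delta_h=1.2\pm2.2$ and $\delta_h+3.52\delta_i=1.2\pm3.5$, with
covariance $-1.3$. For $\delta_h+\delta_i$ fixed at the limit, $\chi^2$ is smallest at
$\delta_i=0$, where the combination is $1.2\pm1.7$. The one-sided limit is therefore
\begin{equation}
\delta_h+\delta_i<4.0\ {\rm MeV},
\label{zlim}
\end{equation}
however the events are divided. Equation~(\ref{zw}) then requires
\begin{equation}
0.0173<y<0.292 .
\label{yr}
\end{equation}

\section{HIGGS BOSON DECAY}
The diagonal entries of the squared mass matrix are $m_Q^2+m_b^2+D_L$ and
$m_D^2+m_b^2+D_R$, where
\begin{align*}
D_L&=(\tfrac12-\tfrac13s_W^2)\,m_Z^2|\cos2\beta| ,\\
D_R&=\tfrac13s_W^2\,m_Z^2|\cos2\beta| .
\end{align*}
For $\tan\beta\ge5$, $D_L$ lies between 3245 and 3516 GeV$^2$, and $D_R$ between 592 and
642 GeV$^2$. The off-diagonal entry is linear in $v$. Its modulus is
$\sqrt{y(1-y)}\,\Delta$, with $\Delta=m_2^2-m_1^2$. The coupling of $h$ to a squark $i$ is
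$2G_i/v$, where $G_i=\partial m_i^2/\partial\ln v^2$. First-order perturbation theory gives
\begin{equation}
G_1=m_b^2+yD_L+(1-y)D_R-y(1-y)\Delta
\label{g1}
\end{equation}
and
\[
\Gamma(h\to\sbo\sbo^*)=\frac{3G_1^2}{4\pi v^2m_h}\sqrt{1-4m_1^2/m_h^2}\ .
\]
The last term in Eq.~(\ref{g1}) is responsible for the large width found in
Ref.~\cite{bergerh}.

The branching fractions for undetected and invisible decays are below 12\% and 13\%,
respectively, and the overall signal strength is $1.05\pm0.06$~\cite{nature}. To cover
mixtures of final states I allow a new width of 1 MeV, a branching fraction of 20\%. Then
$|G_1|<183$ GeV$^2$. With $m_b^2=9$ GeV$^2$, Eq.~(\ref{g1}) becomes, in GeV$^2$,
\begin{equation}
\frac{3071}{1-y}+\frac{418}{y}\le\Delta\le\frac{3708}{1-y}+\frac{834}{y}\ .
\label{band}
\end{equation}
The minimum of the left side is $(\sqrt{3071}+\sqrt{418})^2$. The right side is largest at
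the lower end of Eq.~(\ref{yr}). Hence
\begin{equation}
76\GeV\le m_2\le230\GeV .
\label{m2r}
\end{equation}
The upper end drops to 194 GeV for $m_1\le16$ GeV.

The left inequality in Eq.~(\ref{band}) is equally important. At fixed $m_2$ it bounds $y$
from below, and with it the $Z\sbo\sbt$ coupling. I denote by $y_{\min}$ the smaller root of
this inequality with $\Delta$ replaced by $m_2^2$, or 0.017 if that is larger.

The same data require the $hgg$ amplitude, relative to the SM, to satisfy $|\kappa_g|>0.9$.
A smaller value would put the signal strength below 0.85, and new decays would lower it
further. I take both Higgs constraints at face value. Decays of $\sbt$ can be a source of
Higgs bosons, but these are accompanied by a second heavy boson. They cannot replace missing
gluon-fusion events with few jets, or vector-boson-fusion events, both of which are seen at
the SM rates~\cite{nature}.

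\section{SQUARK DECAY}
The decay $\sbt\to\sbo Z^{(*)}$ competes with $\sbt\to\sbo h$ and $\sbt\to\sto W^{(*)}$. The
widths for emission of a real or virtual vector boson $V$, summed over its decays to light
fermions, are
\begin{align}
\gamma_V={}&\frac{C_V\,m_V\Gamma_V}{16\pi^2v^2m_2^3}\nonumber\\
&\times\int_0^{(m_2-m')^2}\!\frac{dq^2\,\lambda^{3/2}(m_2^2,m'^2,q^2)}
{(q^2-m_V^2)^2+m_V^2\Gamma_V^2}\ .
\label{gv}
\end{align}
Here $\lambda$ is the triangle function and $m'$ is the mass of the daughter squark. The
couplings are $C_Z=y(1-y)$ and $C_W=2(1-y)\cos^2\theta_t$, where $\cos^2\theta_t$ is the
left-handed fraction of $\sto$. The $W$ mode is not suppressed by $y$. A lower limit on the
mass $m_{\tilde t}$ of $\sto$ is therefore needed.

\subsection{Mass of the Light Top Squark}
Weak isospin ties $\sto$ to the soft mass
\begin{equation}
m_Q^2=m_2^2-y\Delta-D_L-m_b^2 .
\label{mq}
\end{equation}
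Define $w=m_Q^2-m_{\tilde t}^2$, and let $\Delta_t$ be the difference of the two squared top
squark masses. The left-left entry of their mass matrix gives
$\sin^2\theta_t\,\Delta_t=w+m_t^2+D_L^t$. Both top squark $D$ terms are negative. The analog
of Eq.~(\ref{g1}) is then, for $w>0$,
\begin{align}
G_{\tilde t}&=-w+\sin^2\theta_t\,(w+m_t^2+D_R^t)\nonumber\\
&\le-w+(w+m_t^2)^2/\Delta_t .
\label{gt}
\end{align}
Three ranges of $m_{\tilde t}$ are excluded in turn.

For $m_{\tilde t}<43$ GeV, Eq.~(\ref{m2r}) implies $\sin^2\theta_t<0.084$. The width for
$Z\to\sto\sto^*$ is given by Eq.~(\ref{zw}) with $y-y_0$ replaced by
$\cos^2\theta_t-4s_W^2/3$. It exceeds 5.6 MeV, in conflict with Eq.~(\ref{zlim}).

For $43\le m_{\tilde t}\le62$ GeV, the top squark is narrow. Equation~(\ref{gv}), applied to
$\sto\to\sbo W^*$ with $C_W\le2y$, and Eq.~(\ref{gx}) give a width below 0.1 MeV. A bound
state $S$ then forms and can be sought in the diphoton spectrum~\cite{onium}. Its
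annihilation widths are $\frac43\alpha_s^2r$ to gluons and $\frac{32}{27}\alpha^2r$ to
photons, with $r=|R(0)|^2/m_S^2$. A large $h\sto\sto^*$ coupling could open other channels,
but it is forbidden here by the Higgs width.

I take $r=0.05$ GeV, which is less than both the bottomonium value, 0.07 GeV, and the
potential-model value for stoponium~\cite{onium}. Then $\Gamma_{\gamma\gamma}=3.2$ keV and
$B_{gg}\ge0.8$. At lowest order, gluon fusion at 13 TeV yields 66 fb per keV of gluonic
width for a scalar of mass $m_h$~\cite{ggh}. It follows that
\[
\sigma B(S\to\gamma\gamma)\ge0.17\ {\rm pb}\,(m_h/m_S)^3 .
\]
The next-to-leading corrections to production and decay largely cancel~\cite{ym}. This
signal is larger than that of the Higgs boson itself, 0.13 pb. Below 110 GeV it is more than
three times the weakest limit, 73 fb, of Ref.~\cite{cmslow}. Above 110 GeV, a second peak of
such strength is excluded by Ref.~\cite{cmshgg}, and an unresolved one would more than double
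the observed rate.

For $62\GeV<m_{\tilde t}\le m_2-70$ GeV, the $hgg$ amplitude is too small. Each squark adds
$G_iF_i/(4m_i^2)$ to $\kappa_g$, where
\[
F=3\,(\arcsin^2\!\sqrt\tau-\tau)/\tau^2,\qquad\tau=m_h^2/4m_i^2 ,
\]
is continued analytically for $\tau>1$. For the masses of $\sto$ in question,
${\rm Re}\,F>1$. Since $m_2>132$ GeV, Eq.~(\ref{band}) gives $y<0.064$ and
$y\Delta<1090$ GeV$^2$. Equation~(\ref{mq}) then gives $w\ge140\,m_2-9520$, in GeV units.

The least favorable case is $m_2=230$ GeV. There, by Eq.~(\ref{gt}), $\sto$ lowers
$\kappa_g$ by at least 0.194. The traces of the mass matrices give $G_2<4360$ GeV$^2$ and
$G_{\tilde t_2}<2m_t^2-G_{\tilde t}$. The squarks $\sbt$, $\tilde t_2$, and $\sbo$ therefore
restore at most 0.022, 0.020, and 0.043, and $\kappa_g<0.9$. As $m_2$ falls to 132 GeV, the
bound on the $\sto$ term grows to 0.48, while the $\sbt$ term grows only to 0.072. A term
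large enough to give $\kappa_g<-0.9$~\cite{reece} would double the $h\to\gamma\gamma$ width
and is excluded as well.

Altogether,
\begin{equation}
m_{\tilde t}>\max(62\GeV,\ m_2-70\GeV).
\label{mst}
\end{equation}

\subsection{Branching Fraction into $Z$}
Let $d=m_2-m_{\tilde t}$. In Eq.~(\ref{gv}), the inequality
$\lambda\le(m_2+m_{\tilde t})^2(d^2-q^2)$ leads to
\begin{align}
\gamma_W\le{}&\frac{(1-y)\,m_W\Gamma_W}{8\pi^2v^2}
\Big(1+\frac{m_{\tilde t}}{m_2}\Big)^3\Big[3d-\frac{d^3}{m_W^2}\nonumber\\
&-3\sqrt{m_W^2-d^2}\,\arcsin\frac{d}{m_W}\Big].
\label{gw}
\end{align}
The width $\gamma_W$ is largest when Eq.~(\ref{mst}) is saturated.

The $h\sbo\sbt$ coupling follows from the same derivative of the mass matrix as
Eq.~(\ref{g1}). It is $\sqrt{y(1-y)}\,H/v$, with $H=2(D_L-D_R)-(1-2y)\Delta$. When the Higgs
mode is open,
\[
\frac{\gamma_h}{\gamma_Z}=\frac{H^2\,\lambda^{1/2}(m_2^2,m_1^2,m_h^2)}
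{\lambda^{3/2}(m_2^2,m_1^2,m_Z^2)}\ .
\]
The factor $y(1-y)$ cancels. The largest allowed value of this ratio grows with $m_2$, from
0.63 at 150 GeV to 0.88 at 230 GeV, where it is insensitive to $m_1$. I set it to 0.9 for all
$m_2>m_h$. Virtual Higgs emission is negligible.

The width $\gamma_Z$ decreases with $m_1$, and $\gamma_W/\gamma_Z$ and $\gamma_X/\gamma_Z$
decrease with $y$. A lower bound on
\[
B_Z=\gamma_Z/(\gamma_Z+\gamma_h+\gamma_W+\gamma_X)
\]
is therefore obtained with $m_1=20$ GeV, $y=y_{\min}$, and Eqs.~(\ref{gx}) and (\ref{mst})
saturated. The results are in Table~\ref{tab}. The narrow-width form of Eq.~(\ref{gv}) is used
for $m_2\ge120$ GeV; near threshold it underestimates $\gamma_Z$. The bound is weakest at the
threshold for a real $Z$, and everywhere $B_Z>0.2$.

\begin{table*}[t]
\caption{Least favorable widths and branching fraction of $\sbt$ for $m_1\le20$ GeV. A mass is
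excluded if the acceptance exceeds $A_{\rm req}$. The last column is the lower bound of
Eq.~(\ref{a0}) on the kinematic acceptance. The first five rows use the full four-lepton cross
section, and the last five use the region $m_{4\ell}>180$ GeV.}
\label{tab}
\begin{tabular}{ccccccccc}
\hline
$m_2$ (GeV) & $y_{\min}$ & $\gamma_Z$ (MeV) & $\gamma_W$ (MeV) & $B_Z$ & $\sigma$ (pb)
& $A_{\rm req}$ & $P_Y$ & $A_0$\\
\hline
76  & 0.24  & 0.030 & 0.001 & 0.56 & $>1521$ & 0.008 & 0.58 & 0.08\\
90  & 0.088 & 0.042 & 0.028 & 0.39 & $>1521$ & 0.016 & 0.61 & 0.16\\
100 & 0.062 & 0.067 & 0.13  & 0.27 & 1521    & 0.032 & 0.63 & 0.20\\
110 & 0.047 & 0.13  & 0.40  & 0.21 & 1014    & 0.079 & 0.65 & 0.24\\
120 & 0.037 & 0.56  & 1.1   & 0.32 & 690     & 0.050 & 0.66 & 0.27\\
\hline
130 & 0.030 & 1.7   & 2.9   & 0.27 & 481     & 0.054 & 0.68 & 0.38\\
150 & 0.021 & 4.7   & 4.0   & 0.35 & 249     & 0.062 & 0.71 & 0.40\\
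170 & 0.017 & 8.7   & 4.4   & 0.41 & 139     & 0.081 & 0.73 & 0.41\\
200 & 0.017 & 20    & 4.9   & 0.46 & 64.5    & 0.14  & 0.77 & 0.43\\
230 & 0.017 & 38    & 5.4   & 0.48 & 32.7    & 0.25  & 0.79 & 0.45\\
\hline
\end{tabular}
\end{table*}

\section{HADRON COLLIDERS}
Pairs of $\sbt$'s are produced by QCD, mostly in gluon fusion, with a cross section $\sigma$
that depends only on $m_2$. I use the NLO+NLL values at 13 TeV~\cite{xsec}. The four-lepton
rate is at least
\begin{equation}
\sigma_{4\ell}=\sigma\,B_Z^2\,(0.0673)^2A ,
\label{rate}
\end{equation}
where $A$ is the fiducial acceptance. Leptons from $\tau$, $W$, $h$, or $\sbo$ decay are not
counted.

The measured fiducial cross section is $88.9\pm3.0$ fb, and the lower of the two SM
predictions is $83\pm5$ fb~\cite{atlas4l}. An excess must be below 16 fb. For
$m_{4\ell}>180$ GeV, the corresponding numbers are $49.3\pm1.3$ fb and $46.0\pm2.9$ fb, and
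an excess must be below 8.6 fb. The second limit applies when both $Z$'s are real. The
acceptance $A_{\rm req}$ at which Eq.~(\ref{rate}) reaches the limit is listed in
Table~\ref{tab}.

\subsection{Lepton Acceptance}
The selection accepts electrons with $p_T>7$ GeV and $|\eta|<2.47$, and muons with $p_T>5$
GeV in a somewhat wider range of $\eta$. The loss from these cuts can be bounded because a
scalar decays isotropically.

Consider a squark with rapidity $Y_i$ and transverse mass $m_T=m_2\cosh\rho$. Let it emit a
lepton of energy $E$ in its rest frame. Measure the lepton's $\eta$ and $\phi$ from the
rapidity and azimuth of the squark. Then
\[
f\equiv E/p_T=\cosh\rho\cosh\eta-\sinh\rho\cos\phi ,
\]
and the solid angle in the rest frame is $d\eta\,d\phi/f^2$. Integration shows that
$|\eta|<a$ with probability
\[
[1+(\cosh\rho\sinh a)^{-2}]^{-1/2}\ge\tanh a .
\]
Both leptons of the squark therefore pass the $\eta$ cut with probability at least
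\begin{align}
a_i&=\tanh(2.47-Y_i)+\tanh(2.47+Y_i)-1\nonumber\\
&\simeq\frac{C-\cosh2Y_i}{C+\cosh2Y_i}\ ,
\label{ai}
\end{align}
where $C=\cosh4.94=69.9$. The second form is accurate to $10^{-3}$.

The $p_T$ cut is treated by a standard level-set argument~\cite{bandle}. Let $P(t)$ be the
probability that $f>t$. Since $\nabla^2\ln f=f^{-2}$ in the $(\eta,\phi)$ plane, integrals
along the curve $f=t$ give
\begin{align*}
4\pi(1-P)&=t^{-1}\oint|\nabla f|\,dl ,\\
-4\pi P'&=t^{-2}\oint|\nabla f|^{-1}dl .
\end{align*}
By the Cauchy--Schwarz inequality, $-16\pi^2(1-P)\,tP'\ge L^2$, where $L$ is the length of the
curve on the unit sphere. The isoperimetric inequality, $L^2\ge16\pi^2P(1-P)$, gives
$-tP'\ge P$. For $t>e^\rho$ the region $f>t$ splits into two equal parts. Then
$L^2\ge16\pi^2P(2-P)$, and $-tP'\ge2P$. Integration from $P(e^{-\rho})=1$ gives
$P\le e^{-\rho}/t$ up to $t=e^\rho$, and $P\le t^{-2}$ beyond. In both ranges $P\le t^{-2}$.
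For any boost, therefore,
\begin{equation}
{\rm Prob}(p_T<p_0)\le p_0^2/E^2 .
\label{pt}
\end{equation}
The mean of $p_0^2$ over the two flavors is 37 GeV$^2$. A squark loses a lepton to the $p_T$
cut with probability at most $\zeta=74\GeV^2\langle E^{-2}\rangle$.

The $Z^{(*)}$ is longitudinal, so the leptons have a $\sin^2\theta$ distribution in its rest
frame. If it has energy $E_V$ and velocity $u$ in the squark frame,
\[
\langle E^{-2}\rangle=\frac{12\,({\rm artanh}\,u-u)}{E_V^2\,u^3}\le\frac{4}{q^2}\ .
\]
For a real $Z$, $\zeta\le0.036$. The middle expression falls with $q^2$, and the propagator
favors large $q^2$. For a virtual $Z$ it is thus conservative to use the spectrum of a contact
interaction, $E^2(E_0-E)^2/(m_2-2E)$, with endpoint $E_0=\Delta/2m_2$. Since
$m_1^2/\Delta<0.07$, this spectrum gives $\langle E^{-2}\rangle<6.6/E_0^2$. I use the latter
bound, with $m_1=20$ GeV, for the first five rows of Table~\ref{tab}.

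The two squarks decay independently. Write $Y_{1,2}=Y\pm Y^*$ and
$\xi=2\cosh2Y\cosh2Y^*/C$. For $\xi<1$, Eq.~(\ref{ai}) implies $a_1a_2\ge(1-\xi)/(1+\xi)$.
Also, $a_1+a_2\le1+a_1a_2$. All four leptons therefore pass with probability at least
\begin{equation}
(1-\zeta)\Big[\frac{1-\xi}{1+\xi}-\zeta\Big].
\label{four}
\end{equation}
The bound is trivial where this expression is negative.

It remains to average over production. At fixed $m_T$, the lowest-order gluon-fusion
distribution in $Y$ and $Y^*$ is proportional to~\cite{deq}
\[
x_1g(x_1)\,x_2g(x_2)\,\frac{7+9\tanh^2Y^*}{\cosh^4Y^*}\ .
\]
I assume only that $xg\propto x^{-\delta}(1-x)^n$ with $\delta\ge0$ and $n\ge5$, as is
conservative for the gluon at these scales. The gluon densities then fall with $|Y^*|$ at fixed
$Y$. With $z=\tanh Y^*$,
\[
\langle\cosh2Y^*\rangle\le\frac{\int_0^1(1+z^2)(7+9z^2)\,dz}{\int_0^1(1-z^2)(7+9z^2)\,dz}
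=\frac{53}{22}\ .
\]
Retain only events with $|Y|<1.5$. The distribution falls with $|Y|$, so among these events
$\langle\cosh2Y\rangle\le\frac13\sinh3$, and $\langle\xi\rangle\le0.230$. Their share of the
total is at least $P_Y$, the share computed with the weight $(1+x_0^2-2x_0\cosh Y)^5$ on
$|Y|<-\ln x_0$, where $x_0=2m_2/\sqrt s$. Expression~(\ref{four}) is convex and decreasing in
$\xi$. Jensen's inequality then bounds the kinematic acceptance from below by
\begin{equation}
A_0=P_Y\,(1-\zeta)\,(0.626-\zeta).
\label{a0}
\end{equation}

\subsection{Limit on the Light Squark}
The full acceptance satisfies $A\ge\epsilon A_0$, where $\epsilon$ is the efficiency of the
remaining requirements. These are isolation, thresholds of 20 and 10 GeV on the two hardest
leptons, $m_{\ell\ell}>5$ GeV, $\Delta R>0.05$, and, where it is used, the cut on $m_{4\ell}$.
I have not computed $\epsilon$, and I assume $\epsilon\ge0.6$.

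This value is modest for real $Z$'s. Their leptons are hard, and each isolation cone covers
less than 1\% of the accepted $(\eta,\phi)$ area. For virtual $Z$'s, where the leptons are
softer, $\epsilon\ge1/3$ is enough. The required acceptances, at most 0.25 and 0.08 in the two
cases, may also be compared with simulated ones. With similar kinematic cuts, these are 0.58
for SM $ZZ$ production and about 0.5 for $h\to4\ell$~\cite{acc}.

Table~\ref{tab} shows that $A_{\rm req}/A_0$ is below $1/3$ for $m_2\le200$ GeV and reaches 0.56
at 230 GeV. The entire range~(\ref{m2r}) is excluded, and Eq.~(\ref{main}) follows. With
$\epsilon=1/3$ the result is $m_1>16$ GeV, which still covers the window of Ref.~\cite{bww}. The
original choice $y\simeq y_0$ fails by a much wider margin. There Eq.~(\ref{band}) puts $m_2$
between 80 and 101 GeV, and $B_Z$ is about one half or more. Equation~(\ref{rate}) gives at
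least $1.5\,A$ pb, so an acceptance of about 1\% suffices.

The last few GeV of the limit are the least secure. If Eq.~(\ref{zlim}) were relaxed to
4.5 MeV, the limit would be 15 GeV. Radiative corrections to the squark couplings are not
included; a 20\% increase of $D_R$ would raise the upper end of Eq.~(\ref{m2r}) by 7\%. The
argument does not apply if a bino is lighter than $\sbt$, or if R-parity-violating couplings are
large, because Eq.~(\ref{gx}) then fails and direct searches must be used. Nor can it be carried
beyond $m_1\simeq26$ GeV with present $Z$ data. Above that mass a right-handed $\sbo$ satisfies
Eq.~(\ref{zlim}), and $G_1$ can be tuned to zero with an arbitrarily heavy $\sbt$, of mass
$m_2\simeq25\GeV/\sqrt y$~\cite{bww}.

\end{document}
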